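\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\be{\mathbf{e}}

\begin{document}

\title[Fractional noise and supercritical distributional drift]
{On stochastic equations with fractional noise and supercritical distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic equations in $\bR^d$ driven by a fractional Brownian motion with Hurst index $H\in(0,1)$. For $\beta>0$, $2\le p<\infty$, and $1<q<\infty$ we prove that every drift in $L_q(B^{-\beta}_{p,\infty})$ admits a weak solution if and only if
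$$
2H\beta<1-H,\qquad H(\beta+d/p)+(1-H)/q\le 1-H.
$$
This range includes supercritical distributions. Nothing is assumed about their divergence, and the starting point is arbitrary. For $p=\infty$ the answer is the same, apart from the case of equality, which we leave open. The existence result also holds for stable noise.
\end{abstract}

\maketitle

\section{Introduction}

Take an integer $d\ge1$ and a number $H\in(0,1)$, and put
$$
\theta=(1-H)/H.
$$
We are concerned with the equation
\begin{equation}\label{eq}
x_t=x+\int_0^t b(s,x_s)\,ds+z_t,\qquad t\in[0,1],
\end{equation}
in $\bR^d$, where $z_t$ is a fractional Brownian motion with Hurst index $H$ and $b(t,\cdot)$ is a distribution. The only assumption on $b$ is that its norm in the Besov space $B_p^{-\beta}=B^{-\beta}_{p,\infty}$ belongs to $L_q$ as a function of $t$, where
$$
\beta>0,\qquad p\in[2,\infty],\qquad q\in(1,\infty).
$$
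For finite $p$ we show that all such equations have weak solutions if and only if
\begin{equation}\label{cond}
\beta<\frac\theta2,\qquad \beta+\frac dp+\frac\theta q\le\theta .
\end{equation}
The same is true for $p=\infty$, except that we do not decide the case $\beta=\theta-\theta/q<\theta/2$. Necessity is shown by the examples in Section \ref{sec ex}. Sufficiency is Theorem \ref{main}, which also covers $1/H$-stable L\'evy noise when $H>1/2$.

The scaling that preserves $z_t$ makes the drift small only if
\begin{equation}\label{sub}
\beta+\frac dp+\frac{\theta+1}q<\theta .
\end{equation}
Thus \eqref{cond} admits drifts which dominate the noise on small scales. At the same time these drifts are not functions, so the integral in \eqref{eq} cannot be controlled through its variation. Our substitute for the variation is condition \eqref{A} below. In Section \ref{sec conc} we show that it limits the time during which the law of $x_t$ can be concentrated. The estimate has no loss in the number of scales, which is why equality is allowed in \eqref{cond}. In Section \ref{sec add} we deduce a bound for integrals of distributions along $x_t$, and this bound gives back \eqref{A}.

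For drifts that are functions, solvability beyond \eqref{sub} is known. Krylov \cite{Kr} proved it for It\^o equations with measurable diffusion and drift in mixed-norm Lebesgue spaces with $d/p+1/q\le1$; see also \cite{Ga}. Butkovsky and Gallay \cite{BG}, extending the time independent results of \cite{BLM}, treated fractional and L\'evy noise and $b\in L_q(L_p)$ with $d/p+\theta/q<\theta$. For fractional noise they gave a counterexample when $d/p+\theta/q>\theta$. In \cite{Kr} and \cite{BG} the occupation measure is estimated sublinearly in terms of the variation of the drift term, and the estimate is then applied to the drift itself. We use this device of Krylov in Lemma \ref{apriori}.

For distributions and fractional noise the closest result is that of Galeati and Gerencs\'er \cite[Section 8]{GG}. They obtained weak solutions for $p=\infty$ under the conditions $\beta<\theta/2$ and \eqref{sub}; see also \cite{ART} for time independent drifts. These conditions admit no $\beta>0$ if $q\le1/(1-H)$. In contrast, for $p=\infty$ our theorem admits distributions for each $q>1$, and all $\beta<\theta/2$ as soon as $q\ge2$. Weak uniqueness under the conditions of \cite{GG} is studied in \cite{BM} and \cite{WU}. It is not to be expected in the supercritical range, in view of the examples in \cite[Section 1.3]{GG}.

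For Brownian and stable noise, subcritical distributions are treated in \cite{FIR}, \cite{ABM}, \cite{CM}, and a Brownian example of nonuniqueness with $\beta\ge1/2$ is given in \cite{KP}. The published results on supercritical distributions known to us, \cite{HZ} and \cite{GP}, concern Brownian noise. They require the supercritical part of the drift to be divergence free and the initial law to have a density.

We finish with notation and definitions. By $N$ we denote finite constants which may change from line to line, and $p'$ is the exponent conjugate to $p$. For a tempered distribution $f$ let $f_k$, $k\ge0$, be its Littlewood--Paley blocks. The spectrum of $f_0$ lies in $\{|\xi|\le2\}$, and that of $f_k$, $k\ge1$, lies in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. We freely use Bernstein's inequalities \cite[Lemma 2.1]{BCD}. For $f=f(t,\cdot)$ such that all $f_k(t,x)$ are Borel, set
$$
|f(t)|_\beta=\sup_{k\ge0}2^{-k\beta}\|f_k(t,\cdot)\|_{L_p},\qquad
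\|f\|_\beta^q=\int_0^1|f(t)|_\beta^q\,dt ,
$$
and write $f\in L_q(B_p^{-\beta})$ if $\|f\|_\beta<\infty$. A bounded Borel function $f(t,x)$ is called \emph{regular} if it is smooth in $x$ and each of its derivatives in $x$ is bounded on $[0,1]\times\bR^d$. Regular functions $b^m$ \emph{approximate} $b$ if $\sup_m\|b^m\|_\beta<\infty$ and $\|b^m-b\|_{\beta+\varepsilon}\to0$ for every $\varepsilon>0$.

Given a filtration $\{\cF_t\}$, we consider two kinds of noise.

(F) $z_t=\int_0^tK_H(t,s)\,dw_s$ is a standard fractional Brownian motion, where $w_t$ is a Wiener process relative to $\{\cF_t\}$ and $K_H$ is the usual Volterra kernel. The explicit formulas for $K_H$ (see, for instance, \cite[Section 2]{BG}) show that $K_H\ge0$ and that $K_H(t,s)\ge(t-s)^{H-1/2}/N$ for $t/2\le s<t$.

(S) $H>1/2$ and $z_t$ is a strictly $1/H$-stable L\'evy process relative to $\{\cF_t\}$, not confined to a hyperplane. In this case we set $w_t=z_t$.

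A \emph{weak solution} of \eqref{eq} consists of a filtered probability space, a noise $z_t$ with the given law, and a process $x_t=y_t+z_t$, where $y_t$ is continuous and adapted and
\begin{equation}\label{def}
\sup_{t\le1}\Big|y_t-x-\int_0^tb^m(s,x_s)\,ds\Big|\to0
\end{equation}
in probability for every sequence $b^m$ approximating $b$. This kind of definition goes back to Bass and Chen \cite{BC}; compare \cite{GG} and \cite{BM}.

\section{Two examples of nonexistence}\label{sec ex}

In this section the noise is (F), and $\be$ is the first basis vector. In both examples $b$ is regular outside any neighborhood of one instant $t_*$. The functions $bI_{|t-t_*|>1/m}$ then approximate $b$, so a weak solution has to satisfy the equation in the ordinary sense away from $t_*$. Only this property, adaptedness, and continuity will be used.

\begin{example}\label{ex1}
Let $\sigma:=\beta+d/p>\theta-\theta/q$. We construct a shrinking trap that carries the solution to infinity. The pathwise argument is of the type used in the counterexamples of \cite{BLM} and \cite{BG}.

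Fix $\varepsilon>0$ with $(\theta+\varepsilon-\sigma)q<\theta$ and an integer $n\ge\beta/2$. Since $\Delta^n(x|x|^{2n})$ is a positive multiple of $x$, there is $\Psi_0\in C_0^\infty$ such that $\Psi=\Delta^n\Psi_0$ equals $-x$ for $|x|\le1$. The $k$th block of $\Psi(\cdot/r)$ has $L_p$-norm at most $Nr^{d/p}(1\wedge2^kr)^{2n}$. Hence $|\Psi(\cdot/r)|_\beta\le Nr^\sigma$. For $t<1$ put
$$
r(t)=(1-t)^{1/\theta},\quad c(t)=-\be\ln(1-t),\quad
b(t,x)=Kr^{-\theta-\varepsilon}(t)\Psi\Big(\frac{x-c(t)}{r(t)}\Big).
$$
Then $b\in L_q(B_p^{-\beta})$ by the choice of $\varepsilon$. We claim that for large $K$ no solution starts at zero.

The number $\gamma=1/(1+\theta+\varepsilon)$ is less than $H$. So, for some $C$, the event that $|z_t-z_s|\le C|t-s|^\gamma$ for all $s,t\le1$ has positive probability. We work on this event. Let $u_t=x_t-c(t)$ and suppose that $|u_t|$ reaches $r(t)$ for the first time at $\tau<1$. Let $v=u_\tau/|u_\tau|$, and let $s$ be the last time before $\tau$ at which $v\cdot u_s=r(s)/2$. On $[s,\tau]$ we have
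$$
v\cdot b(t,x_t)\le-Kr^{-\theta-\varepsilon}/2,\qquad |\dot c|+|\dot r|\le(1+1/\theta)r^{-\theta}.
$$
Consequently, if $K$ is large, the increment of $v\cdot u_t-r(t)/2$ over $[s,\tau]$ satisfies
\begin{equation}\label{trap}
\frac{r(\tau)}2\le C(\tau-s)^\gamma-\frac K4\int_s^\tau r^{-\theta-\varepsilon}(t)\,dt .
\end{equation}
If $\tau-s>1-\tau$, the integral is at least $\ln2$, so that $K\le4C/\ln 2$. Otherwise $r\le2^{1/\theta}r(\tau)$ on $[s,\tau]$. Then \eqref{trap} and the inequality $a_1+a_2\ge a_1^{1-\gamma}a_2^\gamma$ give
$$
NC(\tau-s)^\gamma\ge r^{1-\gamma}(\tau)\big(K(\tau-s)r^{-\theta-\varepsilon}(\tau)\big)^\gamma=K^\gamma(\tau-s)^\gamma ,
$$
where $N$ does not depend on $K$. Both conclusions are false for large $K$. Thus with positive probability $|x_t-c(t)|\le1$ for all $t<1$, and $x_t$ is not continuous at $t=1$.
\end{example}

\begin{example}\label{ex2}
We construct $b$ with $|b(t)|_{\theta/2}\le1$ for all $t$ such that \eqref{eq} has no solution, whatever the starting point. It belongs to $L_q(B_p^{-\beta})$ for all $\beta\ge\theta/2$. The mechanism is that a travelling wave gives a noisy particle a nonzero mean velocity. For Brownian noise this is the stochastic Stokes drift of \cite{JL}.

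\emph{Step 1. One wave.} For $\varepsilon\in(0,1)$, $\lambda\ge1$, and $\xi\in\bR$ set
$$
\phi_\lambda(t,\xi)=\varepsilon\lambda^{\theta/2}\sin(\lambda\xi-\lambda^{1/H}t),\qquad
c=\frac12\int_0^\infty e^{-\tau^{2H}/2}\sin\tau\,d\tau .
$$
Here $c>0$, because the exponential factor is strictly decreasing. Let a continuous adapted real process satisfy
$$
d\xi_t=(g_t+\phi_\lambda(t,\xi_t))\,dt+dz^1_t,\qquad |g_t|\le R,
$$
on $[t_0,t_1]\subset[0,1]$. We claim that
\begin{equation}\label{stokes}
\sup_{t\in[t_0,t_1]}E\Big|\int_{t_0}^t\phi_\lambda(s,\xi_s)\,ds-c\varepsilon^2(t-t_0)\Big|\to0
\end{equation}
as $\lambda\to\infty$, at a rate depending only on $\varepsilon,R,H$.

Let $T=\lambda^{1/H}$, $a=\varepsilon\lambda^{-\theta/2}$, $K=(\ln\lambda)^{1/H}$, and
$$
Y_u=\lambda\xi_{u/T}-u,\qquad Z_u=\lambda z^1_{u/T}.
$$
Then $Z$ is a fractional Brownian motion and
$$
dY_u=(a\sin Y_u-1+O(a^2))\,du+dZ_u .
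$$
The integral in \eqref{stokes} equals $\varepsilon^2(aT)^{-1}\int_{Tt_0}^{Tt}\sin Y_u\,du$. As $K/(aT)\to0$, we may restrict the integration to the set $J$ of $u$ with $Tt_0+K\le u\le Tt$. For $u\in J$ and $u-K\le v\le u$ put
$$
Y^u_v=Y_{u-K}+Z_v-Z_{u-K}-(v-u+K).
$$
We have $Y_v-Y^u_v=O(aK)$, and therefore
$$
\sin Y_u=\sin Y^u_u+a\cos Y^u_u\int_{u-K}^u\sin Y^u_v\,dv+O(a^2K^2)
=U_u+aS_u+O(a^2K^2),
$$
where
$$
U_u=\sin Y^u_u+\frac a2\int_{u-K}^u\sin(Y^u_u+Y^u_v)\,dv,\qquad
S_u=\frac12\int_0^K\sin(\tau+Z_{u-\tau}-Z_u)\,d\tau .
$$
The remainder contributes $O(aK^2)\to0$ to \eqref{stokes}.

Given $\cF_{(u-K)/T}$, the variables $Y^u_u$ and $Y_u^u+Y^u_v$ are Gaussian with variance at least $K^{2H}/N$. For the second one we use $K_H\ge0$. Since $|U_u|\le2$ for large $\lambda$, it follows that $|EU_uU_{u'}|\le Ne^{-K^{2H}/N}$ if $|u-u'|\ge K$. As $a^2T=\varepsilon^2\lambda$, we get
$$
E\Big|\frac1{aT}\int_JU_u\,du\Big|^2\le\frac{NK}{a^2T}+\frac N{a^2}e^{-(\ln\lambda)^2/N}\to0 .
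$$

Next, $ES_u$ does not depend on $u$ and tends to $c$. The covariance of $1$-Lipschitz functions of two jointly Gaussian variables does not exceed in absolute value the covariance of the variables themselves. If $\tau,\tau'\le K$ and $|u-u'|\ge2K$, the covariance of $Z_{u-\tau}-Z_u$ and $Z_{u'-\tau'}-Z_{u'}$ is $O(K^2|u-u'|^{2H-2})$. Together with $|S_u|\le K$ this yields
$$
|{\rm Cov}(S_u,S_{u'})|\le NK^4(1+|u-u'|)^{2H-2}
$$
for all $u,u'\in J$. Hence the variance of $T^{-1}\int_JS_u\,du$ tends to zero, and \eqref{stokes} follows.

\emph{Step 2. Many waves.} Fix $n\ge1$. For $i=0,\dots,n$ let $\xi^i$ solve
$$
d\xi^i_t=\Big(\sum_{l\le i}\phi_{\lambda_l}(t,\xi^i_t)+(n-i)c\varepsilon^2\Big)dt+dz_t^1
$$
on $[t_0,t_1]$, all with the same $\cF_{t_0}$-measurable initial value. The function $\sum_{l<i}\phi_{\lambda_l}$ is bounded and Lipschitz, and does not involve $\lambda_i$. So \eqref{stokes} and Gronwall's inequality allow us to choose successively $\lambda_1\ge1$ and $\lambda_{i}\ge2\lambda_{i-1}$ so that $E|\xi^i_{t_1}-\xi^{i-1}_{t_1}|\le1/n$. The choice is independent of the initial value and of the probability space. If $nc\varepsilon^2(t_1-t_0)\ge3$, Chebyshev's inequality gives
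\begin{equation}\label{jump}
P\big(\xi^n_{t_1}-\xi^n_{t_0}-(z^1_{t_1}-z^1_{t_0})\ge1\big)\ge1/2 .
\end{equation}

\emph{Step 3. The drift.} Take $\eta\in C_0^\infty(\bR^d)$ equal to $1$ in the unit ball. For $t\in(2^{-m},2^{1-m}]$, $m\ge1$, define
$$
b(t,x)=\be\,\eta(x/m)\sum_{i\le n}\phi_{\lambda_i}(t,x^1),
$$
where $\varepsilon,n,\lambda_i$ depend on $m$. For any $\ell>0$ the $k$th block of $\eta(x/m)e^{\pm{\rm i}\lambda x^1}$ has $L_p$-norm at most $N(m,\ell)\min(2^k/\lambda,\lambda/2^k)^\ell$. The $\lambda_i$ being lacunary, we obtain $|b(t)|_{\theta/2}\le N(m)\varepsilon$ regardless of $n$. We first choose $\varepsilon$ with $N(m)\varepsilon\le1$, and then $n$ and $\lambda_i$ so that \eqref{jump} holds on $[2^{-m},2^{1-m}]$.

Suppose that $x_t=y_t+z_t$ is a solution. On the event $\{\sup|x_t|\le m\}$ its first coordinate coincides on this interval with $\xi^n$ started from $x^1_{2^{-m}}$. Hence
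$$
\liminf_{m\to\infty}P(y^1_{2^{1-m}}-y^1_{2^{-m}}\ge1)\ge1/2,
$$
which contradicts the continuity of $y_t$ at zero.
\end{example}

\section{The existence theorem}\label{sec main}

From now on the noise is either (F) or (S). Suppose that
\begin{equation}\label{ass}
\eqref{cond}\text{ holds, and its second inequality is strict if }p=\infty .
\end{equation}
Let $b\in L_q(B_p^{-\beta})$, and let $b^m$ approximate $b$ in such a way that the functions $|b^m(t)|^q_\beta$ are uniformly integrable on $[0,1]$. One such sequence is
\begin{equation}\label{cutoff}
b^m(t)=I_{|b(t)|_\beta\le m}\sum_{k\le m}b_k(t),
\end{equation}
for which $|b^m(t)|_\beta\le N|b(t)|_\beta$. Set $\bar b=\sup_m\|b^m\|_\beta$. Take $x^m\to x$ in $\bR^d$, and let $x^m_t=y^m_t+z_t$ be the solution of \eqref{eq} with $b^m$ and $x^m$ in place of $b$ and $x$. It is found pathwise from an ordinary differential equation.

\begin{theorem}\label{main}
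Assume \eqref{ass}.

(i) For every $x\in\bR^d$ equation \eqref{eq} has a weak solution.

(ii) The laws of $y^m_\cdot$ are tight in $C([0,1],\bR^d)$. Every limit point of the laws of $(y^m_\cdot,z_\cdot)$ is the law of $(y_\cdot,z_\cdot)$ for a weak solution $x_t=y_t+z_t$. For this solution and all regular $f$,
\begin{equation}\label{kr}
E\sup_{t\le1}\Big|\int_0^tf(s,x_s)\,ds\Big|\le N(1+\bar b)^{q-1}\|f\|_\beta ,
\end{equation}
where $N$ depends only on $d,H,\beta,p,q$, and the law of $z_1$.
\end{theorem}

We prove the theorem in Section \ref{sec proof}. Together with Examples \ref{ex1} and \ref{ex2} it gives the criterion announced in the Introduction.

\begin{corollary}
Let the noise be (F), $\beta>0$, $p\in[2,\infty]$, and $q\in(1,\infty)$. If $p=\infty$, exclude the case $\beta=\theta-\theta/q<\theta/2$. Then \eqref{eq} has a weak solution for all $x\in\bR^d$ and $b\in L_q(B_p^{-\beta})$ if and only if \eqref{cond} holds.
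\end{corollary}

\begin{remark}\label{emb}
By Bernstein's inequality, $B_p^{-\beta}\subset B_{p_1}^{-\beta_1}$ if $p_1\ge p$ and $\beta_1+d/p_1=\beta+d/p$. The same embedding holds with $\beta+\varepsilon$ and $\beta_1+\varepsilon$, so it preserves approximating sequences. Therefore the theorem for $(\beta_1,p_1)$ implies the theorem for $(\beta,p)$. If $d/p\ge\theta/2$, we may take $\beta_1=d/p_1=(\beta+d/p)/2$, which is less than $\theta/2$. Thus in the proof we may assume that
\begin{equation}\label{red}
d/p<\theta/2 .
\end{equation}
Taking $p_1=2$ extends the theorem to $p\in[1,2)$, with the first condition in \eqref{cond} replaced by $\beta+d/p-d/2<\theta/2$.
\end{remark}

\begin{remark}
If $|b(t)|_\beta$ is bounded, for instance if $b$ is independent of $t$, we can take $q$ large. Then solutions exist whenever $\beta<\theta/2$ and $\beta+d/p<\theta$.
\end{remark}

\section{Estimates of concentration functions}\label{sec conc}

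In this section $p$ is any number in $[1,\infty]$, and no equation is involved. For integers $k$ put
$$
r_k=2^{-k},\qquad h_k=r_k^{1/H}=r_k^{1+\theta},
$$
so that $h_k$ is the time the noise needs to travel the distance $r_k$. Let $\cD_k$ be the partition of $\bR^d$ into dyadic cubes with side $r_k$. For a random vector $\xi$ define
$$
\omega_k(\xi)=\big\|\{P(\xi\in Q)\}_{Q\in\cD_k}\big\|_{\ell_{p'}} .
$$
For $p=1$ this is a version of L\'evy's concentration function, and for $p=\infty$ it equals $1$.

\begin{lemma}\label{noise}
For $0\le s<t\le1$ we have $z_t=\zeta+\varsigma G$, where $\zeta$ is $\cF_s$-measurable, $G$ is independent of $\cF_s$ and distributed as $z_1$, and $\varsigma$ is a number with $(t-s)^H/N\le\varsigma\le(t-s)^H$. Moreover, $G$ has a smooth density all of whose derivatives are integrable.
\end{lemma}

\begin{proof}
In case (F) take $\varsigma G=\int_s^tK_H(t,u)\,dw_u$. The lower bound on $\varsigma$ follows from that on $K_H$. The upper bound holds because $\varsigma^2$ is the conditional variance of $z^1_t-z^1_s$.

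In case (S) take $\varsigma G=z_t-z_s$. The compensated sum of the jumps of size at most $1$ is an independent summand of $z_1$. Its characteristic exponent has derivatives of polynomial growth, and its characteristic function is $O(\exp(-|\xi|^{1/H}/N))$. So this summand has a density in the Schwartz class.
\end{proof}

\begin{lemma}\label{omega}
Let $p<\infty$.

(i) $\omega_{k+1}(\xi)\le\omega_k(\xi)\le1\wedge\big(2^{d/p}\omega_{k+1}(\xi)\big)$.

(ii) $\omega_k(\xi)\le3^d\omega_k(\eta)+P(|\xi-\eta|>r_k)$.

(iii) If $h_j\le t$, $k\ge j$, and $\eta$ is $\cF_{t-h_j}$-measurable, then
$$
\omega_k(\eta+z_t)\le N2^{-(k-j)d/p}\omega_j(\eta+z_t).
$$

(iv) If $0\le t-s\le h_{j-1}$, $\eta$ is $\cF_s$-measurable, and $\varepsilon,\chi\in(0,1)$, then
$$
\omega_j(\eta+z_t-z_s)\le N(\varepsilon)\chi^{-\varepsilon}\omega_j(\eta)+\chi .
$$
\end{lemma}

\begin{proof}
Assertion (i) follows by comparing the $\ell_1$- and $\ell_{p'}$-norms of $2^d$ numbers. For (ii), note that if $\xi\in Q$ and $|\xi-\eta|\le r_k$, then $\eta$ lies in $Q$ or in one of its neighbors.

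(iii) By Lemma \ref{noise}, $\eta+z_t=\zeta+\varsigma G$ with independent $\zeta$ and $G$ and with $r_j/N\le\varsigma\le r_j$. By Sobolev's embedding, the suprema of the density of $G$ over the cubes of $\cD_0$ are summable. Hence on the cubes of $\cD_j$ the density of $\zeta+\varsigma G$ is bounded by $r_j^{-d}$ times the convolution of $\{P(\zeta\in Q)\}$ with a sequence of $\ell_1$-norm at most $N$. Its $L_{p'}$-norm is therefore at most $Nr_j^{-d/p}\omega_j(\zeta)$. By H\"older's inequality
$$
\omega_k(\zeta+\varsigma G)\le N(r_k/r_j)^{d/p}\omega_j(\zeta).
$$
Finally, take $R$ with $P(|G|\le R)\ge1/2$. Then
$$
P(\zeta\in Q)\le2P\big({\rm dist}(\zeta+\varsigma G,Q)\le Rr_j\big),
$$
whence $\omega_j(\zeta)\le N\omega_j(\zeta+\varsigma G)$.

(iv) A nonrandom shift increases $\omega_j$ by a factor of at most $2^d$. In case (S) the assertion follows from this, independence, and Minkowski's inequality. In case (F), (i) and (ii) show that for each integer $l\ge0$
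$$
\omega_j(\eta+z_t-z_s)\le\omega_{j-l}(\eta+z_t-z_s)\le3^d2^{ld/p}\omega_j(\eta)+P(|z_1|>2^{l-1}).
$$
The last probability is at most $N(\varepsilon)2^{-ld/(p\varepsilon)}$. We take the least $l$ for which this bound does not exceed $\chi$.
\end{proof}

Now let $y_t$ be a continuous adapted process and $x_t=y_t+z_t$. Assume that there is a nonrandom finite nondecreasing function $A_t$ with $A_0=0$ such that
\begin{equation}\label{A}
rE\Big(1\wedge\frac{|y_t-y_s|^2}{r^2}\Big)\le A_t-A_s,\qquad 0\le s<t\le1,\quad r\ge(t-s)^H .
\end{equation}
For example, the expected variation of $y$ on $[0,t]$ can serve as $A_t$ if it is finite. For $t\in(0,1]$ and $k$ with $h_k\le t$ (so that $k\ge0$) set
$$
e_k(t)=E\Big(1\wedge\frac{|y_t-y_{t-h_k}|^2}{r_k^2}\Big),\qquad
\rho_k(t)=e_k(t)\wedge\omega_k(x_t).
$$
Note that by \eqref{A}
\begin{equation}\label{e}
r_ke_k(t)\le A_t-A_{t-h_k}.
\end{equation}

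In the next lemma we freeze $y$ for a short time and let the noise act, as in the method of \cite{FP} and \cite{DR}.

\begin{lemma}\label{rec}
Let $0<a<d/p$. If $h_j\le t$ and $k\ge j$, then
\begin{equation}\label{R}
\omega_k(x_t)\le N2^{-a(k-j)}\omega_j(x_t)+N\sum_{j\le i<k}2^{-a(k-i)}\rho_i(t),
\end{equation}
where $N$ is independent of $y,t,j,k$.
\end{lemma}

\begin{proof}
Let $\xi=y_{t-h_j}+z_t$. For integers $L\ge0$ we have $P(|x_t-\xi|>r_{j+L})\le4^Le_j(t)$. Applying (ii), (iii), and again (ii) of Lemma \ref{omega}, we get
$$
\omega_{j+L}(x_t)\le N_02^{-Ld/p}\omega_j(x_t)+N_04^Le_j(t)
$$
with $N_0\ge1$ independent of $L$. Fix $L\ge1$ such that $N_02^{-Ld/p}\le2^{-La}$. Since also $\omega_{j+L}\le\omega_j$, we may replace $e_j$ with $\rho_j$:
$$
\omega_{j+L}(x_t)\le2^{-La}\omega_j(x_t)+N\rho_j(t).
$$
Iteration and the monotonicity of $\omega_k$ in $k$ yield \eqref{R}.
\end{proof}

The main estimate of the article is the following.

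\begin{theorem}\label{conc}
Let $d/p<\gamma<\theta$ and
$$
\Gamma(t)=\sup\{2^k\rho_k^{1/\gamma}(t):h_k\le t\}.
$$
Then
\begin{equation}\label{G1}
\int_0^1\Gamma^\gamma(t)\,dt\le NA_1 ,
\end{equation}
and, if $p<\infty$,
\begin{equation}\label{G2}
\int_0^1\Gamma^\theta(t)\,dt\le N(1+A_1).
\end{equation}
The constants depend only on $d,H,p,\gamma$, and the law of $z_1$.
\end{theorem}

\begin{proof}
By \eqref{e} we have $\int_{h_k}^1e_k\,dt\le h_kA_1/r_k=2^{-k\theta}A_1$. Hence
$$
\int_0^1\sum_{k:h_k\le t}2^{k\gamma}\rho_k(t)\,dt\le NA_1 .
$$
This proves \eqref{G1}. It also shows that for almost all $t$ with $\Gamma(t)>0$ the supremum is attained. We consider only such $t$ and denote by $k(t)$ the least maximizer.

Let $p<\infty$. For $\mu,\nu\in\{1,1/2,1/4,\dots\}$ with $\mu\le\nu$ introduce
$$
S=S_{\mu,\nu}=\{t:\mu/2<\rho_{k(t)}(t)\le\mu,\ \ \nu/2<\omega_{k(t)}(x_t)\le\nu\}.
$$
These sets cover all $t$ under consideration. Choose $\varepsilon\in(0,1)$ so small that, with $a=(1-\varepsilon)d/p$,
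\begin{equation}\label{eps}
4\varepsilon/a<\theta/\gamma-1 .
\end{equation}
The constants $N$ below do not depend on $\mu$ and $\nu$.

\emph{Step 1.} We claim that if $s\in S$ and $k=k(s)$, then for all integers $j$
\begin{equation}\label{prof}
\omega_j(x_s)\le N2^{-a(j-k)}\nu^{1-\varepsilon}.
\end{equation}
Since $k$ is a maximizer, $\rho_i(s)\le2^{-\gamma(i-k)}\nu$ for $i\ge k$. As $a<\gamma$, estimate \eqref{R} started at the level $k$ gives \eqref{prof} for $j\ge k$. For $j<k$, Lemma \ref{omega} (i) gives
$$
\omega_j(x_s)\le1\wedge(2^{(k-j)d/p}\nu)\le(2^{(k-j)d/p}\nu)^{1-\varepsilon}.
$$

\emph{Step 2.} We show that a passage to a much finer scale forces $A$ to increase. Namely, there are an integer $L\ge1$ and a number $c$ with
\begin{equation}\label{Lc}
2^L\le N\mu^{-2\varepsilon/a},\qquad \mu2^{-L}/N\le c\le\mu/2,
\end{equation}
such that
\begin{equation}\label{down}
s,t\in S,\quad s<t,\quad k(t)\ge k(s)+L\quad\Longrightarrow\quad A_t-A_s\ge cr_{k(s)} .
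\end{equation}

Take any $L\ge1$ and $s,t$ as in \eqref{down}, and put $k=k(s)$, $i=k+L$. Let $j$ be the minimum of $i$ and the least integer $l$ with $h_l\le t-s$. Then $t-s\le h_{j-1}$. For $j\le l<i$ we have $\rho_l(t)\le(A_t-A_s)/r_l$ by \eqref{e}. So by \eqref{R} if $j<i$, and trivially if $j=i$,
$$
\nu/2<\omega_{k(t)}(x_t)\le\omega_i(x_t)\le N2^{-a(i-j)}\omega_j(x_t)+N(A_t-A_s)/r_i .
$$
Condition \eqref{A} with $r=r_{j-1}$ gives $P(|y_t-y_s|>r_j)\le2(A_t-A_s)/r_j$. Hence by Lemma \ref{omega} (ii), for some $N_1\ge1$,
$$
\nu/2\le N_12^{-a(i-j)}\omega_j(x_s+z_t-z_s)+N(A_t-A_s)/r_i .
$$
Now apply Lemma \ref{omega} (iv) with $\chi=\nu/(8N_1)$, and then \eqref{prof}. The result is
$$
\nu/2\le N_22^{-aL}\nu^{1-2\varepsilon}+\nu/8+N2^L(A_t-A_s)/r_k ,
$$
with constants independent of $L$. Let $L$ be the least positive integer such that $N_22^{-aL}\nu^{-2\varepsilon}\le1/8$. Then $A_t-A_s\ge\nu2^{-L}r_k/N$. Since $\nu\ge\mu$, we have \eqref{Lc} and \eqref{down}.

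\emph{Step 3.} Let $P_k$ be a maximal $h_k$-separated subset of $\{t\in S:k(t)=k\}$. The measure of the latter set is at most $2h_k\#P_k$, so that
\begin{equation}\label{cover}
\int_S\Gamma^\theta\,dt\le\mu^{\theta/\gamma}\sum_kr_k^{-\theta}\,2h_k\#P_k=2\mu^{\theta/\gamma}\sum_kr_k\#P_k .
\end{equation}
To each $t\in P_k$ we attach the interval
$$
J_t=(A_t+cr_k/2,\,A_t+cr_k)\subset(0,A_1+1).
$$
If $s<t$ both belong to $P_k$, then $A_t-A_s\ge r_ke_k(t)\ge\mu r_k/2\ge cr_k$ by \eqref{e}. Thus $J_s$ and $J_t$ are disjoint.

They are also disjoint if $s\in P_k$, $t\in P_l$, and $l\ge k+L$. Indeed, if $t>s$, then $J_t$ is to the right of $J_s$ by \eqref{down}. If $t<s$, it is to the left of $J_s$, because $A_t+cr_l\le A_s+cr_k/2$.

It follows that no point belongs to more than $L$ of our intervals. Adding up their lengths and using \eqref{Lc}, we find
$$
\sum_kr_k\#P_k\le2L(1+A_1)/c\le N\mu^{-1-4\varepsilon/a}(1+A_1).
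$$
We substitute this into \eqref{cover} and sum over $\mu$ and $\nu$. For each $\mu$ there are $\log_2(2/\mu)$ values of $\nu$, and the series converges owing to \eqref{eps}. This proves \eqref{G2}.
\end{proof}

\section{Estimates of integrals along the trajectories}\label{sec add}

We return to $\beta,p,q$ satisfying \eqref{ass} and \eqref{red}, and keep the process $x_t=y_t+z_t$ satisfying \eqref{A}. Constants $N$ now depend only on $d,H,\beta,p,q$, and the law of $z_1$.

Put $\sigma=\beta+d/p$. Then $\sigma q'\le\theta$, and $\beta$ is less than both $\theta/2$ and $\theta/q'$. So we can fix $\kappa\in(1,2\wedge q)$ with $\beta<\theta/\kappa'$. Next we fix $\delta\in(0,1)$ so small that the numbers $\gamma=\theta-\delta$ and $\theta_1=\theta-(\theta+3)\delta$ satisfy
\begin{equation}\label{delta}
\sigma+2\delta\le\theta_1,\qquad\beta+3\delta\le\theta_1/\kappa',\qquad 2d/p<\gamma .
\end{equation}
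We also require that $\delta<d/p$ if $p<\infty$, and that $\sigma q'\le\gamma$ if $p=\infty$.

Let $\omega_k,\rho_k,\Gamma$ be the objects of Section \ref{sec conc} for the exponent $p$, and let $\tilde\omega_k,\tilde\rho_k,\tilde\Gamma$ be those for $p/\kappa$. Define $n(t)$ as the least integer $n$ such that
$$
2^{n}\ge\max(t^{-H},\Gamma(t),\tilde\Gamma(t)),
$$
and set
$$
W(t)=2^{\sigma q'n(t)},\qquad\Lambda=\int_0^1W(t)\,dt .
$$
These quantities do not depend on which function $A$ is used in \eqref{A}. Since $H\theta<1$, Theorem \ref{conc} gives
\begin{equation}\label{Lambda}
1\le\Lambda\le N(1+A_1).
\end{equation}
Here we use \eqref{G2} if $p<\infty$ and \eqref{G1} if $p=\infty$. Finally, let
$$
[f](t)=\sup_{k\ge0}2^{-k\beta-\delta(k-n(t))_+}\|f_k(t,\cdot)\|_{L_p},
$$
and observe that
\begin{equation}\label{br}
[f](t)\le|f(t)|_\beta,\qquad [f](t)\le2^{\delta n(t)}|f(t)|_{\beta+\delta}.
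\end{equation}

We now separate an integral into conditional means and martingale differences, as is done in stochastic sewing \cite{Le}. The time lag in the conditioning depends on the frequency and on $n(t)$.

\begin{theorem}\label{add}
Let $f$ be regular and $\|f\|_\beta<\infty$. Then
$$
\int_0^tf(u,x_u)\,du=\int_0^tv(u)\,du+M_t ,
$$
where $M$ is continuous, for almost all $u$
\begin{equation}\label{v}
E|v(u)|\le N[f](u)W^{1-1/q}(u),
\end{equation}
and for all $s<t$
\begin{equation}\label{M}
E|M_t-M_s|^\kappa\le N(t-s)^{H(\kappa-1)}\int_s^t[f]^\kappa W^{1-\kappa/q}\,du .
\end{equation}
\end{theorem}

\begin{proof}
Given $t$ and an integer $l\ge1$, we write
$$
n=n(t),\qquad k=n+l,\qquad j=j(t,l)=k-\lfloor\delta l\rfloor,\qquad F=[f](t)2^{n\sigma}.
$$
Then $j-n\ge(1-\delta)l$, $h_j\le h_n\le t$, and $F=[f]W^{1-1/q}$. Let
$$
\tau=(\lfloor t/h_j\rfloor-1)h_j\in[0,t-h_j],\qquad v_l(t)=E(f_k(t,x_t)\mid\cF_\tau).
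$$
Only countably many $\sigma$-fields occur here, so we can take jointly measurable versions. Define
$$
v(t)=\sum_{i\le n(t)}f_i(t,x_t)+\sum_{l\ge1}v_l(t),\qquad
M^l_t=\int_0^t\big(f_{n(u)+l}(u,x_u)-v_l(u)\big)\,du,
$$
and $M=\sum_lM^l$. The series converge uniformly, because $\sum_i\sup|f_i|<\infty$ for regular $f$. This is the required decomposition.

\emph{Step 1. Bounds for one block.} For $x\in Q\in\cD_k$ let $f^*(x)$ be the supremum of $|f_k(t,\cdot)|+r_k|Df_k(t,\cdot)|$ over $Q$ and its neighbors. By Sobolev's embedding on these cubes and Bernstein's inequality, the values of $f^*$ on the cubes form a sequence of $\ell_p$-norm at most
$$
N2^{kd/p}\|f_k(t,\cdot)\|_{L_p}\le NF2^{l(\sigma+\delta)} .
$$
By the definition of $n$, both $\rho_i(t)$ and $\tilde\rho_i(t)$ are at most $2^{-\gamma(i-n)}$ for $i\ge n$. Lemma \ref{rec}, started at the level $n$ with $a=\kappa(d/p-\delta)<\gamma$, shows that
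$$
\tilde\omega_k(x_t)\le N2^{-l\kappa(d/p-\delta)} .
$$
For $p=\infty$ this inequality is trivial. Hence by H\"older's inequality for sequences
\begin{equation}\label{b1}
\sup f^*\le NF2^{l(\sigma+\delta)},\qquad Ef^*(x_t)\le NF2^{l(\sigma+\delta)}\omega_k(x_t),
\end{equation}
\begin{equation}\label{b2}
\big(E|f^*(x_t)|^\kappa\big)^{1/\kappa}\le NF2^{l(\sigma+\delta)}\tilde\omega_k^{1/\kappa}(x_t)\le NF2^{l(\beta+2\delta)} .
\end{equation}

\emph{Step 2. Proof of \eqref{v}.} By Bernstein's inequality $\sum_{i\le n}\sup_x|f_i(t,x)|\le NF$. So it suffices to prove that
\begin{equation}\label{vl}
E|v_l(t)|\le NF2^{-\delta l}.
\end{equation}
We know that $\rho_j(t)\le2^{-\gamma(1-\delta)l}\le4^{-\delta l}2^{-\theta_1l}$. If $\rho_j(t)=\omega_j(x_t)$, then $\omega_k(x_t)\le2^{-\theta_1l}$, and \eqref{vl} follows from \eqref{b1} and \eqref{delta}.

In the other case $\rho_j(t)=e_j(t)$. Put $\xi=y_{t-h_j}+z_t$ and $U=|x_t-\xi|/r_k$. Then
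$$
E(1\wedge U^2)\le4^{\delta l}e_j(t)\le2^{-\theta_1l},
$$
$$
|f_k(t,x_t)-f_k(t,\xi)|\le f^*(x_t)\,UI_{U\le1}+2I_{U>1}\sup f^* .
$$
Since $\kappa'\ge2$, H\"older's inequality and \eqref{b1}, \eqref{b2} give
\begin{equation}\label{fr1}
E|f_k(t,x_t)-f_k(t,\xi)|\le NF\big(2^{l(\beta+2\delta-\theta_1/\kappa')}+2^{l(\sigma+\delta-\theta_1)}\big).
\end{equation}
By Lemma \ref{noise}, $E(f_k(t,\xi)\mid\cF_{t-h_j})$ is a value of the function
$$
g(x)=Ef_k(t,x+\varsigma G),\qquad\varsigma\ge r_j/N .
$$
As $k\ge1$, the spectrum of $g$ lies in an annulus of size $2^k$. Fix an integer $R\ge\theta/\delta$. Using Bernstein's inequality and putting the derivatives on the density of $G$, we obtain
\begin{equation}\label{fr2}
\sup|g|\le N2^{-kR}\sup|D^Rg|\le N2^{-(k-j)R}\sup f^*\le NF2^{l(\sigma+\delta-\theta)} .
\end{equation}
Since $\tau\le t-h_j$, estimates \eqref{fr1}, \eqref{fr2}, and \eqref{delta} imply \eqref{vl}.

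\emph{Step 3. Proof of \eqref{M}.} Fix $s<t$ and $l$, and put $r=(t-s)^H$. For an integer $j$ let $T_j=\{u\in(s,t):j(u,l)=j\}$, and let $m_j$ be the part of the integral $M^l_t-M^l_s$ taken over $T_j$.

Split $m_j$ further into the integrals over $T_j\cap[ih_j,(i+1)h_j)$. The $i$th of them is $\cF_{1\wedge(i+1)h_j}$-measurable and has zero conditional mean given $\cF_{(i-1)h_j}$. So the terms with even $i$ are martingale differences, and so are those with odd $i$. Burkholder's inequality, the fact that $\kappa\le2$, and H\"older's inequality yield
$$
E|m_j|^\kappa\le N\big(h_j\wedge(t-s)\big)^{\kappa-1}\int_{T_j}E|f_{n(u)+l}(u,x_u)|^\kappa\,du .
$$
Here
$$
h_j\wedge(t-s)=rc_jr_j^\theta,\qquad c_j=\min\big(r_j/r,(r/r_j)^\theta\big),\qquad\sum_jc_j\le N .
$$
Furthermore, for $u\in T_j$, by \eqref{b2} and \eqref{delta},
\begin{align*}
r_j^{\theta/\kappa'}\big(E|f_{n+l}(u,x_u)|^\kappa\big)^{1/\kappa}
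&\le N[f]\,2^{n(\sigma-\theta/\kappa')}2^{l(\beta+2\delta-(1-\delta)\theta/\kappa')}\\
&\le N[f]\,W^{1/\kappa-1/q}\,2^{-\delta l}.
\end{align*}
In the last inequality we used that $n\ge0$ and $\theta\ge\sigma q'$, so that $\sigma-\theta/\kappa'\le\sigma q'(1/\kappa-1/q)$. Thus
$$
(E|m_j|^\kappa)^{1/\kappa}\le N2^{-\delta l}(rc_j)^{1/\kappa'}\Big(\int_{T_j}[f]^\kappa W^{1-\kappa/q}\,du\Big)^{1/\kappa}.
$$
The sets $T_j$ are disjoint. Summing over $j$ with the help of H\"older's inequality, and then over $l$, we arrive at \eqref{M}.
\end{proof}

\begin{corollary}\label{sup}
For regular $f$ with $\|f\|_\beta<\infty$ set
$$
\Phi(f)=E\sup_{t\le1}\Big|\int_0^tf(s,x_s)\,ds\Big| .
$$
Then
\begin{equation}\label{P1}
\Phi(f)\le N\Lambda^{1-1/q}\|f\|_\beta ,
\end{equation}
and for every $K\ge1$
\begin{equation}\label{P2}
\Phi(f)\le N\Lambda K^{\delta/(\sigma q')}\|f\|_{\beta+\delta}
+N\Lambda\|fI_{W>K}\|_\beta\Big(\int_{W>K}W\,dt\Big)^{1/\kappa-1/q}.
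\end{equation}
\end{corollary}

\begin{proof}
By continuity, $\sup|M_t|$ is at most the sum over $i\ge0$ of the largest absolute increments of $M$ on dyadic intervals of length $2^{-i}$. By \eqref{M} the $\kappa$th moment of the $i$th term is at most $N2^{-iH(\kappa-1)}\int_0^1[f]^\kappa W^{1-\kappa/q}\,dt$. Hence
$$
\Phi(f)\le N\int_0^1[f]W^{1-1/q}\,dt+N\Big(\int_0^1[f]^\kappa W^{1-\kappa/q}\,dt\Big)^{1/\kappa}.
$$
H\"older's inequality and the first bound in \eqref{br} give \eqref{P1}. To get \eqref{P2}, use the first bound in \eqref{br} on $\{W>K\}$ and the second one on $\{W\le K\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

By Remark \ref{emb} we assume \eqref{red}. As $b^m$ is bounded, $y^m$ satisfies \eqref{A} with $A_t=t\sup|b^m|$. Hence Section \ref{sec add} applies to $x^m_t$. We denote the corresponding objects by $W_m,\Lambda_m,\Phi_m$ and note that $\Lambda_m<\infty$. The argument in the next lemma is the one from \cite[Section 4]{Kr} mentioned in the Introduction.

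\begin{lemma}\label{apriori}
We have $\Lambda_m\le N(1+\bar b^q)$, and $y^m$ satisfies \eqref{A} with a function $A^m$ such that $A^m_1\le N(1+\bar b^q)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{add} to $f=b^m$. For $a_1,a_2\ge0$ we have
$$
1\wedge(a_1+a_2)^2\le4a_1+4a_2^\kappa .
$$
So the left-hand side of \eqref{A} for $y^m$ is at most
$$
4\int_s^tE|v(u)|\,du+4r^{1-\kappa}E|M_t-M_s|^\kappa .
$$
Since $r\ge(t-s)^H$, estimates \eqref{v} and \eqref{M} show that \eqref{A} holds with
$$
A^m_t=N\int_0^t\Big(|b^m(u)|_\beta W_m^{1-1/q}(u)+|b^m(u)|^\kappa_\beta W_m^{1-\kappa/q}(u)\Big)\,du .
$$
Recall that $W_m$ does not depend on the choice of $A$. We may therefore use \eqref{Lambda} with $A^m$, and by H\"older's inequality
$$
\Lambda_m\le N(1+A^m_1)\le N\big(1+\bar b\,\Lambda_m^{1-1/q}+\bar b^\kappa\Lambda_m^{1-\kappa/q}\big).
$$
As $\Lambda_m$ is finite, Young's inequality gives the bound for $\Lambda_m$, and then the bound for $A^m_1$.
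\end{proof}

\begin{lemma}\label{tight}
The numbers $\varepsilon_i=\sup_{m\ge i}\Phi_m(b^m-b^i)$ tend to zero as $i\to\infty$, and the laws of $y^m_\cdot$ are tight in $C([0,1],\bR^d)$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori} the measure of $\{W_m>K\}$ is at most $N(1+\bar b^q)/K$. Owing to the uniform integrability of $|b^m(t)|_\beta^q$, the last term in \eqref{P2}, written for $\Phi_m(b^m-b^i)$, tends to zero as $K\to\infty$ uniformly in $m$ and $i$. For fixed $K$ the first term tends to zero as $m,i\to\infty$. Hence $\varepsilon_i\to0$.

The function $\int_0^tb^i(s,x^m_s)\,ds$ has Lipschitz constant at most $\sup|b^i|$. So for $m\ge i$
$$
E\sup_{|t-s|\le h}|y^m_t-y^m_s|\le2\varepsilon_i+h\sup|b^i| .
$$
The finitely many $y^m$ with $m<i$ are Lipschitz with nonrandom constants, and the $x^m$ are bounded. Tightness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
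In view of \eqref{cutoff}, assertion (i) follows from (ii). Tightness is contained in Lemma \ref{tight}.

The law of $(z,w)$ does not depend on $m$. So any subsequence has a further subsequence along which $(y^m,z,w)$ converges in law. We use the uniform topology for $y^m$ and the Skorokhod topology for $(z,w)$. Denote the limit by $(y,z,w)$, and let $\cF_t$ be the completion of $\sigma(y_s,w_s:s\le t)$. The increments of $w$ after $t$ are independent of $(y^m_s,w_s)$, $s\le t$. This property passes to the limit, because $w$ has no fixed discontinuities. Hence $z$ is a noise of the same kind relative to $\{\cF_t\}$. Put $x_t=y_t+z_t$.

By Helly's theorem we may suppose that the $A^m$ converge at every point to a nondecreasing function $A$. Passing to the limit, we see that $y$ satisfies \eqref{A} with $A_1\le N(1+\bar b^q)$. Thus Section \ref{sec add} applies to $x_t$, and \eqref{kr} follows from \eqref{Lambda} and \eqref{P1}.

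It remains to check \eqref{def}. Convergence in the Skorokhod topology implies convergence for almost all $t$. Therefore, for fixed $i$, the quantity
$$
\sup_{t\le1}\Big|y_t-y_0-\int_0^tb^i(s,y_s+z_s)\,ds\Big|
$$
is a continuous nonnegative function of $(y,z)$. Its expectation at $(y^m,z)$ equals $\Phi_m(b^m-b^i)$. By Fatou's lemma
$$
E\sup_{t\le1}\Big|y_t-x-\int_0^tb^i(s,x_s)\,ds\Big|\le\varepsilon_i\to0 .
$$
This is \eqref{def} for the sequence $b^i$.

Let $\hat b^i$ be any other sequence approximating $b$, and set $f^i=\hat b^i-b^i$. Then $\|f^i\|_\beta$ is bounded and $\|f^i\|_{\beta+\delta}\to0$. By \eqref{P2} for the process $x_t$,
$$
\limsup_{i\to\infty}\Phi(f^i)\le N\Lambda\sup_i\|f^i\|_\beta\Big(\int_{W>K}W\,dt\Big)^{1/\kappa-1/q}.
$$
The right-hand side tends to zero as $K\to\infty$, since $W$ is integrable and $\kappa<q$. So \eqref{def} holds for $\hat b^i$ as well, and $x_t$ is a weak solution of \eqref{eq}.
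\end{proof}

\end{document}
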